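\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand\dd{\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\ee{\mathrm e}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\En{\mathcal E}
\newcommand\cA{\mathcal A}
\newcommand\cI{\mathcal I}
\newcommand\msc{\mu_{\mathrm{sc}}}
\newcommand\psc{\phi_{\mathrm{sc}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Question}[section]

\title[Eventual monotonicity of the logarithmic energy]{Eventual monotonicity of the logarithmic energy\\for Wigner matrices}
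\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chafa\"i, Dadoun, and Youssef proved that the penalized logarithmic energy of the mean spectral distribution of the Gaussian unitary ensemble decreases with the dimension, and asked whether the same holds for all Wigner matrices. Assiotis found a counterexample between dimensions one and two, and asked whether monotonicity is restored beyond some threshold. We prove that it is, for real symmetric and non-degenerate complex Hermitian Wigner matrices with finite moments, under a mild regularity condition on the diagonal entries alone. For centered entries, the excess energy is asymptotic to $\log n/(12n^2)$ in the real case and to $\kappa/n^2$, with $\kappa\ge1/24$, in the complex case, and this asymptotic can be differenced any number of times. The threshold can be arbitrarily large, while small perturbations of the Gaussian unitary ensemble are monotone in all dimensions.
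\end{abstract}
\maketitle

\section{Introduction}

Several limit theorems come with a Lyapunov functional. Entropy increases along the central limit theorem~\cite{ABBN}, and free entropy increases along its free counterpart~\cite{Shl}. Chafa\"i, Dadoun, and Youssef~\cite{CDY} proposed to look at the Wigner theorem in the same way, with the dimension playing the role of time.

A Wigner matrix $M_n$ is an $n\times n$ Hermitian matrix with independent entries on and above the diagonal. The entries above the diagonal are copies of a centered variable $\xi$ with $\EE|\xi|^2=1$, and the diagonal entries are copies of a real variable $d$ of variance $\sigma^2$. These laws do not depend on $n$. We write $\mu_A$ for the empirical spectral distribution of a matrix $A$, and set $H_n:=M_n/\sqrt n$ and $\bar\mu_n:=\EE\mu_{H_n}$. The logarithmic energy and its penalized version are
\[
\En(\mu):=\iint\log\frac1{|x-y|}\,\mu(\dd x)\mu(\dd y),
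\qquad
\En_1^{(2)}(\mu):=\En(\mu)+\frac12\int x^2\,\mu(\dd x).
\]
On $\RR$, the minimum of $\En_1^{(2)}$ is $3/4$ and is attained at the semi-circle law $\msc$ on $[-2,2]$, see~\cite{BAG}. Our subject is the sequence
\[
E_n:=\En_1^{(2)}(\bar\mu_n).
\]
Question~1.1 of~\cite{CDY} asks whether $E_n$ decreases to $3/4$ when $\bar\mu_n$ has unit second moment. For the Gaussian unitary ensemble (GUE), \cite[Theorem~1.1]{CDY} gives
\begin{equation}\label{eq:GUE}
E_n=\frac34+\frac12\Bigl(\log n+\gamma+\frac1{2n}-\sum_{k=1}^n\frac1k\Bigr)=\frac34+\frac1{24n^2}+O(n^{-4}),
\end{equation}
where $\gamma$ is the Euler constant, and this sequence is strictly decreasing and strictly convex. The general answer is negative. Assiotis~\cite{Ass} observed that entries of law $\msc$ give $E_1=3/4<E_2$, and he raised the following problem.

\begin{prob}[\cite{Ass}]\label{qu}
Does monotonicity hold beyond some dimension threshold? Does it hold under more restrictive assumptions on the entries?
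\end{prob}

We answer both parts for Wigner matrices. Our assumptions are as follows.
\begin{itemize}
\item[(H1)] The variables $\xi$ and $d$ have finite moments of all orders.
\item[(H2)] Either $\xi$ is real, and we set $\beta:=1$, or $|\EE\xi^2|<1$, and we set $\beta:=2$.
\item[(H3)] The law of $d$ has finite logarithmic energy, and dominates a positive multiple of the Lebesgue measure on some interval.
\end{itemize}
We write $\Delta u_n:=u_{n+1}-u_n$.

\begin{theorem}[Eventual monotonicity and convexity for Wigner matrices]\label{th:main}
There is an absolute constant $c_0>0$ with the following property. Under \textup{(H1)--(H3)}, every $E_n$ is finite, and there is a constant $\kappa$ such that
\[
E_n=\frac34+\frac{(\EE d)^2}{2n}+\frac{2-\beta}{12}\,\frac{\log n}{n^2}+\frac\kappa{n^2}+r_n,
\qquad
\Delta^lr_n=O(n^{-2-l-c_0})\quad\text{for every }l\ge0.
\]
If $\beta=2$, then $\kappa\ge1/24$. If $\xi$ is real or if $\EE\xi^2=0$, then
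\begin{equation}\label{eq:kappa}
\kappa=\kappa_\beta+\frac{(\sigma^2-1)^2}4+\frac{(\EE|\xi|^4-2)^2}8,
\end{equation}
where $\kappa_1$ is an absolute constant and $\kappa_2=1/24$. In all cases, for every $l\ge1$, we have $(-1)^l\Delta^lE_n>0$ for $n$ large enough. In particular, $(E_n)$ is eventually strictly decreasing and strictly convex.
\end{theorem}

No regularity is required of $\xi$, which may be a Rademacher variable. The theorem covers the Gaussian orthogonal ensemble (GOE), the generalized gamma entries simulated in~\cite{CDY}, and the Wigner counterexample of~\cite{Ass}. It also shows that the GUE has asymptotically the smallest excess energy in this class.

For the second part of Question~\ref{qu}, we show that monotonicity in all dimensions does not depend on exact solvability.

\begin{theorem}[Monotonicity and convexity near the GUE]\label{th:near}
Let $M_n$ satisfy \textup{(H1)}, and let $G_n$ be an independent GUE matrix with entries of unit variance. There is $\alpha_0>0$ such that, for $0\le\alpha\le\alpha_0$, the sequence $(E_n)_{n\ge1}$ associated with $\sqrt{1-\alpha}\,G_n+\sqrt\alpha\,M_n$ is strictly decreasing and strictly convex.
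\end{theorem}

On the other hand, the threshold in Theorem~\ref{th:main} has to depend on the laws, even among Gaussian ones.

\begin{theorem}[Absence of a universal threshold]\label{th:threshold}
For every $N$, there are Gaussian laws for $\xi$ and $d$, satisfying \textup{(H1)--(H3)} and $\int x^2\,\dd\bar\mu_n=1$, such that $E_{n+1}>E_n$ for all even $n\le N$.
\end{theorem}

Some assumption is also needed in Theorem~\ref{th:main}. If $\xi$ is a purely imaginary Gaussian variable and $d$ is constant, then $E_n$ is finite exactly when $n$ is even (Section~\ref{sec:small}). We do not claim that (H1)--(H3) are minimal. Heavy tails, variables $\xi$ carried by a non-real line, and the circular and Marchenko--Pastur questions of~\cite{CDY} are not covered by Theorem~\ref{th:main}.

The increments $\Delta E_n$ are of order about $n^{-3}$, so they are sensitive to the oscillations of $\bar\mu_n$ at the scale of the eigenvalue spacing. Instead of expanding $E_n$ to this precision, we prove the two estimates $r_n=O(n^{-2-2c_0})$ and $\Delta^lE_n=O(n^{1-l})$ for all $l$, and we interpolate between them. Both come from the Fourier transform of $\bar\mu_n$.

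As in Johansson's work~\cite{Joh}, we use an exact formula for matrices with a Gaussian component. For $\beta=2$ it is due to Br\'ezin and Hikami~\cite{BH97}. For $\beta=1$, supersymmetric representations appear in~\cite{BH03}; we derive a form with a bounded integrand, by a diffusion argument in the spirit of Guhr~\cite{Guhr}. The Gaussian component is removed by extrapolation, a variant of the reverse heat flow~\cite{EPRSY} and of moment matching~\cite{TV}. The dependence on $n$ of macroscopic quantities is handled by the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel~\cite{CGTV}.

Section~\ref{sec:prelim} collects known tools and Section~\ref{sec:formula} contains the exact formula. Sections~\ref{sec:reduction} and~\ref{sec:divisible} study the Fourier transform. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{th:near} and~\ref{th:threshold} in Section~\ref{sec:small}.

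\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}
Centering $d$ translates $\bar\mu_n$ and lowers $E_n$ by exactly $(\EE d)^2/(2n)$. Until Section~\ref{sec:small}, we therefore assume (H1)--(H3) and $\EE d=0$. We set
\[
\phi_n(t):=\int\ee^{\ii tx}\,\bar\mu_n(\dd x),\qquad
\psc(t):=\int\ee^{\ii tx}\,\msc(\dd x),\qquad
\psi_n:=n(\phi_n-\psc),
\]
and recall that $\psc(t)=O(t^{-3/2})$. We denote by $G_n$ a GOE matrix if $\beta=1$ and a GUE matrix if $\beta=2$, with variance $1$ off the diagonal and $2/\beta$ on it. We fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Constants may depend on the entry laws and on fixed parameters, except that \emph{the constant $C$ in a power such as $N^{C\delta}$ is always absolute}.

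\begin{lemma}[Fourier formulation of the energy]\label{lem:fourier}
Let $\zeta(x):=\int_2^{\max(|x|,2)}\sqrt{y^2-4}\,\dd y$. Then
\begin{align}
E_n&=\frac12+\frac{\sigma^2-1}{2n}+\int_0^\infty\bigl(|\phi_n(t)|^2-\ee^{-t}\bigr)\frac{\dd t}t\label{eq:F1}\\
&=\frac34+\frac1{n^2}\int_0^\infty|\psi_n(t)|^2\,\frac{\dd t}t+\int\zeta\,\dd\bar\mu_n.\label{eq:F2}
\end{align}
\end{lemma}
\begin{proof}
The classical identity $x^2/2-2\int\log|x-y|\,\msc(\dd y)=1+\zeta(x)$ gives $E_n=\frac34+\En(\bar\mu_n-\msc)+\int\zeta\,\dd\bar\mu_n$. To compute $\En(\bar\mu_n)$ and $\En(\bar\mu_n-\msc)$, use $-\log|x+\ii\eta|=\int_0^\infty(\ee^{-\eta t}\cos tx-\ee^{-t})\,\dd t/t$ and let $\eta\downarrow0$ by monotone convergence.
\end{proof}

\subsection{Known estimates for Wigner matrices}
We use the following consequences of the local semi-circle law~\cite{EYY}, see~\cite[Section~2]{BGK}. Let $H$ be a Wigner matrix with centered entries, divided by $\sqrt n$. For every $\eps>0$, w.o.p., for all intervals $I$ and unit eigenvectors $v$,
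\begin{equation}\label{eq:rigid}
\|H\|\le2+n^{\eps-2/3},\qquad|\mu_H(I)-\msc(I)|\le n^{\eps-1},\qquad\|v\|_\infty\le n^{\eps-1/2}.
\end{equation}
This is uniform over entry laws whose moments of each order are uniformly bounded, and no condition on $\EE\xi^2$ is needed.

We also use Talagrand's inequality~\cite[Theorem~2.1.13]{Tao}: a convex $1$-Lipschitz function of independent, uniformly bounded, complex variables deviates from its median by more than $y$ with probability at most $C\ee^{-cy^2}$.

Grouping the indices by order type shows that, for integers $k_i\ge1$, the expectation $\EE\prod_i\Tr M_n^{k_i}$ is a polynomial in $n$ of degree at most $\sum k_i$, with no constant term. By Wigner's counting of closed walks, the $j$-th moment of $\bar\mu_n$ is then a polynomial in $n^{-1/2}$ of degree at most $j$, of the form
\begin{equation}\label{eq:moments}
m_j(n)=\int x^j\,\dd\msc+\frac{\nu_j}n+O(n^{-3/2}).
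\end{equation}
(For odd $j$, a contributing walk visits at most $(j-1)/2$ vertices.) If $\xi$ is real or $\EE\xi^2=0$, then by~\cite{EM}, see also~\cite{KKP}, the $\nu_j$ are the moments of $\nu^{(\beta)}+\nu'$, where
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu^{(\beta)}&:=(2-\beta)\bigl[\tfrac14(\delta_2+\delta_{-2})-(\tfrac12+T_2+T_4)\,\mu_{\rm arc}\bigr],\\
\nu'&:=\bigl[(\sigma^2-1)T_2+(\EE|\xi|^4-2)T_4\bigr]\mu_{\rm arc}.
\end{aligned}
\end{equation}
Here $\mu_{\rm arc}$ is the arcsine law on $[-2,2]$ and $T_j(2\cos\theta):=\cos j\theta$.

\subsection{Polynomials in the dimension}

\begin{lemma}\label{lem:poly}
\textup{(a)} Let $Q$ be a polynomial of degree at most $m$ and $I$ a compact interval. Suppose that every point of $I$ is within $|I|/(4m^2)$ of a point of $I$ where $|Q|\le1$. Then $|Q^{(j)}|\le2(2m^2/|I|)^j$ on $I$ for all $j\ge0$.

\textup{(b)} Let $u_n$ be a linear combination of the powers $n^{i/2}$ with $|i|\le m\le N^{1/4}$. If $|u_n|\le1$ for all integers $n\in[N,2N]$, then $\Delta^ju_N=O((m^3/N)^j)$ for each $j$.
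\end{lemma}
\begin{proof}
Markov's inequality $\sup_I|Q'|\le2m^2|I|^{-1}\sup_I|Q|$ gives $\sup_I|Q|\le1+\frac12\sup_I|Q|$, and (a) follows by iterating it. For (b), write $u_n=y^{-m}Q(y)$ with $y=\sqrt{n/N}$ and $\deg Q\le2m$, and apply (a) to $Q/\ee$ on $[1,1+1/m]$.
\end{proof}

\section{Level densities of deformed GOE and GUE}\label{sec:formula}

This section gives one formula for both symmetry classes. Let $\Pi$ be the probability measure $w^{-2}\dd w$ on $[1,\infty)$ if $\beta=1$, and the Dirac mass at $w=1$ if $\beta=2$. For $u>0$ and $w\ge1$, set
\begin{equation}\label{eq:S}
b:=\frac{uw}2,\qquad q:=u(2b-u),\qquad S(p):=\frac{P+\ii u}{\sqrt{P^2-q}}\quad\text{with }P:=p-\ii b.
\end{equation}
The square root is asymptotic to $P$ at infinity and is cut along $P\in[-\sqrt q,\sqrt q]$. Since $(u-b)^2=b^2-q$, we have
\begin{equation}\label{eq:modulus}
|S(p)|^4=1-\frac{4b^2q}{|P^2-q|^2}\le1\qquad\text{for real }p.
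\end{equation}
Differentiation at fixed $p$ and $u$ gives
\begin{equation}\label{eq:db}
\partial_b\log S(p)=\frac{2\ii ub}{(P+\ii u)(P^2-q)}.
\end{equation}

\begin{lemma}\label{lem:formula}
Let $A$ be a deterministic Hermitian matrix, real if $\beta=1$, with eigenvalues $a_1,\dots,a_n$. Let $t,v>0$ and $u:=vt$. Then
\[
\EE\Tr\ee^{\ii t(A+\sqrt v\,G_n)}=-\frac1{2\pi u}\int\Pi(\dd w)\oint F(x)\,\dd x,
\qquad F(x):=\ee^{\ii tx}\prod_{j=1}^nS(x-a_j),
\]
where the contour surrounds all singularities counterclockwise.
\end{lemma}
\begin{proof}
Call the right-hand side $U(v,A)$. We check that it solves the heat equation satisfied by the left-hand side. Put
\[
W:=\prod_j\frac{x+\ii u-a_j}{\sqrt{(x-a_j)^2-q}},\qquad Z(u,q):=\oint\ee^{\ii tx}W\,\dd x.
\]
Translating $x$ by $\ii b$ gives $-2\pi U=u^{-1}\ee^{-tu/2}Z(u,0)$ if $\beta=2$, and
\[
-2\pi U=\int_0^\infty\omega Z\,\dd q,\qquad\omega:=\frac u{(u^2+q)^2}\exp\Bigl(-\frac{t(u^2+q)}{2u}\Bigr),\qquad\text{if }\beta=1.
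\]
The function $Z$ is entire in $u$, $q$ and the entries of $A$. Integration on a large circle bounds it by $C\exp C(\|A\|+|u|+\sqrt{|q|})$. Moreover $Z(0,0)=0$ and $\partial_uZ(0,0)=-2\pi\Tr\ee^{\ii tA}$. Hence, for bounded $u$,
\[
Z=-2\pi u\Tr\ee^{\ii tA}+O\bigl((u^2+q)\ee^{C\|A\|+C\sqrt q}\bigr).
\]
It follows that $|U|\le C\ee^{C\|A\|}$ for bounded $v$, and that $U\to\Tr\ee^{\ii tA}$ locally uniformly as $v\to0$.

On spectral functions, the generator of the matrix Brownian motion is
\[
\mathcal L=\frac1\beta\sum_j\partial_{a_j}^2+\sum_{j\ne k}\frac{\partial_{a_j}}{a_j-a_k}.
\]
By partial fractions, it acts on a product $\prod_i\det(z_i-A)^{c_i}$ with $c_i\in\{1,-\beta/2\}$ as
\[
-\sum_i\frac{\partial_{z_i}^2}{2c_i}+\frac2\beta\sum_{i<k}\frac{c_i\partial_{z_k}-c_k\partial_{z_i}}{z_i-z_k}.
\]
We apply this with the points $x+\ii u$, $x$ if $\beta=2$, and $x+\ii u$, $x\pm\sqrt q$ if $\beta=1$. In these two cases $\mathcal LW$ equals, respectively,
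\[
\Bigl(\tfrac12\partial_x^2+\ii\partial_x\partial_u+\frac{\partial_x}{\ii u}\Bigr)W,
\qquad
\Bigl(\tfrac12\partial_x^2+\ii\partial_x\partial_u+2\partial_q\,q\,\partial_q-\frac{2\ii u\partial_x+4q\partial_q}{u^2+q}\Bigr)W.
\]
Under the contour integral, $\partial_x$ becomes $-\ii t$. For $\beta=2$ we get $\mathcal LZ=(t\partial_u-t^2/2-t/u)Z$, that is, $\mathcal LU=t\partial_uU=\partial_vU$. For $\beta=1$ we integrate by parts in $q$, without boundary terms. Using $2q\partial_q\omega+4q\omega/(u^2+q)=-tq\omega/u$, we obtain
\[
\int_0^\infty\omega\,\mathcal LZ\,\dd q=\int_0^\infty\Bigl\{t\omega\,\partial_uZ-Z\Bigl[\frac{t^2}2\omega+\frac{2ut}{u^2+q}\omega+\frac tu\partial_q(q\omega)\Bigr]\Bigr\}\dd q.
\]
The square bracket equals $-t\partial_u\omega$, so again $\mathcal LU=\partial_vU$. The computation is valid when $A$ has simple spectrum and extends by continuity. Uniqueness for the heat equation among functions of exponential growth concludes the proof.
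\end{proof}

\section{Reduction to Gaussian divisible matrices}\label{sec:reduction}

We first discard the frequencies much larger than $n$. This is the only place where (H3) is used. The proof combines spectral averaging, which goes back to Wegner~\cite{Weg}, with a simple form of no-gaps delocalization~\cite{RV}. In this section, $T(H):=\frac1n\Tr\ee^{\ii tH}$.

\begin{lemma}[High frequencies]\label{lem:high}
Every $E_n$ is finite. For every $\eta>0$, the integral $\int_{n^{1+\eta}}^\infty|\phi_n(t)|^2\,\dd t/t$ is negligible.
\end{lemma}
\begin{proof}
Write the law of $d$ as $\varrho=p\varrho_1+(1-p)\varrho_0$, where $0<p\le1/2$ and $\varrho_1$ has a density $f$ proportional to $\exp(-1/((y-y_1)(y_2-y)))$ on an interval $(y_1,y_2)$. We sample the diagonal entries $d_j$ of $M_n$ by first choosing the set $J$ of indices at which $\varrho_1$ is used.

\emph{Step 1: rare events.} Fix $j$ and all entries except $d_j=y$, and let $\nu_y$ be the spectral measure of $H_n$ at the $j$-th basis vector. Unit eigenvectors $v,v'$ for the values $y,y'$, with eigenvalues $\lambda,\lambda'$, satisfy $(\lambda-\lambda')\langle v,v'\rangle=n^{-1/2}(y-y')\bar v_jv'_j$. Hence the mean of $|\lambda-\lambda'|^{-2}$ under $\nu_y\otimes\nu_{y'}$ is at most $n^3|y-y'|^{-2}$. By Jensen's inequality,
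\[
\iint\log(1+|\lambda-\lambda'|^{-2})\,\nu_y(\dd\lambda)\nu_{y'}(\dd\lambda')\le\log(1+n^3|y-y'|^{-2}).
\]
The kernel on the left defines the quadratic form $2\int_0^\infty(1-\ee^{-t})|\hat\nu(t)|^2\,\dd t/t$, which is convex. Let $\mathcal B$ be an event whose probability is at most $\alpha$ after any one $d_j$ is replaced by any real number. Average over $j$, over $J$ and over the other entries. Since $\varrho_0,\varrho_1\le C\varrho$ and $\En(\varrho)<\infty$, we get
\begin{equation}\label{eq:rare}
\int_1^\infty\bigl|\EE[\mathbf 1_{\mathcal B}T(H_n)]\bigr|^2\,\frac{\dd t}t\le C\alpha\log(2n).
\end{equation}
The sure event gives $E_n<\infty$.

\emph{Step 2: a good event.} Let $H^0$ be $H_n$ with its diagonal set to zero. Let $H'$ and $B$ be the blocks of $H_n$ indexed by $J^c\times J^c$ and $J\times J^c$. Let $\mathcal G$ be the event that $\|H^0\|\le3$ and
\begin{equation}\label{eq:good}
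\|(H'-x)v\|+\|Bv\|\ge c\|v\|\qquad\text{for all }x\in\RR,\ v\in\CC^{J^c}.
\end{equation}
We claim that, for small $c$, this event holds w.o.p., uniformly after replacing one $d_j$.

W.o.p., $pn/2\le|J|\le3n/4$ and $\|B\|\le\|H^0\|\le3$. Fix a small $\ell>0$. For $i\in\mathbb Z$, let $V_i$ be the spectral subspace of $H'$ for $[(i-1)\ell,(i+2)\ell]$. At most $4n$ of these are nonzero. W.o.p., the diagonal of $H'$ has norm at most $n^{-1/4}$ up to a rank one term. So \eqref{eq:rigid}, applied to the off-diagonal part of $H'$, gives $\dim V_i\le3\ell n$ for all $i$.

Condition on $J$ and $H'$. For a fixed unit vector $v$, the coordinates of $\sqrt nBv$ are independent, with unit variance and bounded fourth moment. The Paley--Zygmund and Hoeffding inequalities give $\PP(\|Bv\|\le2c_1)\le\ee^{-c_1n}$, where $c_1\in(0,1)$ does not depend on $\ell$. The unit sphere of $V_i$ has a $(c_1/3)$-net of size at most $(9/c_1)^{6\ell n}$. For small $\ell$ we conclude that, w.o.p., $\|Bv\|\ge c_1\|v\|$ on every $V_i$. If $x\in[i\ell,(i+1)\ell]$ and $v=v_1+v_2\in V_i\oplus V_i^\perp$, then $\|(H'-x)v\|\ge\ell\|v_2\|$ and $\|Bv\|\ge c_1\|v_1\|-3\|v_2\|$. This proves the claim.

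\emph{Step 3: smoothing.} The event $\mathcal G$ does not involve $(d_j)_{j\in J}$. We condition on everything else and assume that $\mathcal G$ holds. Let $R:=1+\max_{j\notin J}|d_j|/\sqrt n$, and let $P_J$ be the coordinate projection on $J$. For $0\le y\le1$, let $v$ be a unit eigenvector of $H_n+\ii yP_J/\sqrt n$, with eigenvalue $\lambda$. Then $\im\lambda=y\|v_J\|^2/\sqrt n$, and the two blocks of the eigenvalue equation give
\[
\|(H'-\re\lambda)v_{J^c}\|+\|Bv_{J^c}\|\le CR\|v_J\|.
\]
By \eqref{eq:good}, $\|v_J\|\ge c/R$. Therefore $|T(H_n+\ii yP_J/\sqrt n)|\le\exp(-cty/(R^2\sqrt n))$.

Let $\Theta(z)$ be the conditional expectation of $T(H_n+zP_J/\sqrt n)$, an entire function of $z$. Its $k$-th derivative is obtained by applying $(-\sum_{j\in J}\partial_j)^k$ to the density $\prod f(d_j)$. The result has $L^1$ norm $O(n^{k/2})$. Indeed, after division by $\prod f(d_j)$, it is a sum of $O(n^k)$ terms indexed by the set of differentiated variables, and these terms are orthogonal and bounded in $L^2(\varrho_1^{\otimes J})$. Thus $|\Theta^{(k)}(\ii y)|\le C_kn^{k/2}\exp(-cty/(R^2\sqrt n))$. Taylor's formula from $\ii$ to $0$, with integral remainder, yields $|\Theta(0)|\le C_k(R^2n/t)^k$.

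The moments of $R$ are bounded, so $|\EE[\mathbf 1_{\mathcal G}T(H_n)]|\le C_k(n/t)^k$ for every $k$. We conclude with \eqref{eq:rare} for $\mathcal B=\mathcal G^c$.
\end{proof}

We now introduce a Gaussian component. Fix $K\ge4$ and view $\xi$ as a vector of $\RR^\beta$. By Tchakaloff's theorem~\cite{BT}, there are finitely supported variables $\xi',d'$ with the same moments as $\xi,d$ up to order $K$. By (H2), the matrix $\Cov\xi-\bar s\Cov(G_n)_{12}$ is positive definite for some $\bar s>0$.

Choose a centered, finitely supported $\xi''$ with this covariance and with the same third moments as $\xi$. This is possible for the following reason. Perturbing a Gaussian density realizes all small values of the third moments, with the mean and covariance unchanged. Multiplying by $p^{-1/2}$ times an independent Bernoulli$(p)$ variable keeps the covariance and multiplies the third moments by $p^{-1/2}$. Tchakaloff's theorem then makes the support finite.

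For $0\le s\le\bar s$, let $\sqrt nA_n$ be the Hermitian matrix with independent entries, distributed as $d'$ on the diagonal and according to $(1-s/\bar s)\,\mathrm{Law}(\xi')+(s/\bar s)\,\mathrm{Law}(\xi'')$ above it. These entries are bounded uniformly in $s$, and their off-diagonal variance is $1-s$. With $G_n$ independent of $A_n$, set
\[
H_{n,s}:=A_n+\sqrt{s/n}\,G_n,\qquad\phi_{n,s}(t):=\EE\,T(H_{n,s}).
\]
The moments of the entries of $\sqrt nH_{n,s}$ are polynomials in $s$. Up to order $K$, they agree at $s=0$ with those of $M_n$. They do not depend on $s$ up to order three off the diagonal, and up to order one on it.

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $\eps,D>0$. There are integers $k,K$ and a number $\eta\in(0,\eps/2)$ such that the following holds, with $s_j:=jN^{-\eps}$ and $c_j:=(-1)^{j-1}\binom kj$. Uniformly for $N\le n\le2N$ and $0\le t\le N^{1+\eta}$, and up to errors $O(N^{-D})$,
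\[
\phi_n(t)=\phi_{n,0}(t),\qquad
\phi_n(t)=\sum_{j=1}^kc_j\phi_{n,s_j}(t),\qquad
|\phi_n(t)|^2=\sum_{j=1}^kc_j|\phi_{n,s_j}(t)|^2.
\]
\end{lemma}
\begin{proof}
Take $k\ge(D+2)/\eps$, then $K\ge4k+2D+4$, then $\eta<\eps/2$ with $2\eta(K+2)\le1$. Let $\varrho_e$ and $\varrho_{e,s}$ be the laws of the entry $e$ of $M_n$ and of $\sqrt nH_{n,s}$. For $\vartheta\in[0,1]$, let $\Phi(\vartheta)$ be the mean of $T(H)$ when the entries of $\sqrt nH$ have the laws $\varrho_e+\vartheta(\varrho_{e,s}-\varrho_e)$. For $1\le j\le k$,
\[
\Phi^{(j)}(\vartheta)=\sum_{e_1,\dots,e_j\text{ distinct}}\int\bar T(y)\prod_{i=1}^j(\varrho_{e_i,s}-\varrho_{e_i})(\dd y_i),
\]
where $\bar T(y)$ is the mean of $T(H)$ when the entries $e_i$ of $\sqrt nH$ are set to $y_i$. For every multi-index $\alpha$, we claim that
\begin{equation}\label{eq:deriv}
|\partial^\alpha\bar T(y)|\le C_\alpha\,n^{-|\alpha|/2}N^{2\eta(|\alpha|+1)}(1+|y|)^{C_\alpha}.
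\end{equation}
By \eqref{eq:rigid}, w.o.p.\ the entries of $(z-H)^{-1}$ are at most $N^{2\eta}$ on the boundary of the rectangle $|\re z|\le4$, $|\im z|\le N^{-1-\eta}$. By the resolvent expansion, this persists up to a factor $2$ when $j$ entries of $H$ move by $O(N^{-1/4})$. Differentiating Cauchy's formula for $T$ on this rectangle gives the required bound on this event, for $|y|\le N^{1/4}$. Off the event, or for larger $y$, it suffices to use that the derivatives of $T$ of order $|\alpha|$ are $O(t^{|\alpha|})$, by Duhamel's formula.

Now expand $\bar T$ at $0$ up to order $K$. By \eqref{eq:deriv}, the remainders contribute $O(N^{2k+1-(K+1)/2})=O(N^{-D})$. Each monomial integrates to a polynomial in $s$ divisible by $s^j$. This polynomial vanishes unless the monomial has degree at least four in each off-diagonal $y_i$ and at least two in each diagonal one. In that case the factor $n^{-|\alpha|/2}$ compensates for the number of choices of the $e_i$.

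Hence $\Phi^{(k)}(\vartheta)=O(Ns^k+N^{-D})$. Also, up to $O(N^{-D})$, $\Phi^{(j)}(0)$ is $s^j$ times a polynomial in $s$ of bounded degree with coefficients $O(N)$. Taylor's formula in $\vartheta$ gives
\[
\phi_{n,s}(t)=\Phi(1)=Q(s)+O(Ns^k+N^{-D}),
\]
where $\deg Q<k$, the coefficients of $Q$ are $O(N)$, and $Q(0)=\phi_n(t)$. For $s\le s_k$, we deduce a similar expansion of $|\phi_{n,s}(t)|^2$, with error $O(N^2s^k+N^{-D})$. Finally, $Q(0)=\sum_jc_jQ(s_j)$ for every polynomial of degree less than $k$.
\end{proof}

From now on, $\delta\in(0,1/200]$ is a parameter, assumed smaller than a suitable absolute constant, and $\eps:=\delta^2$.

\begin{lemma}[Low frequencies]\label{lem:low}
\textup{(a)} There is an entire function $\psi$ with $\psi(0)=0$ such that $\psi_n(t)=\psi(t)+O(n^{-1/4})$ for $0\le t\le2n^\delta$. If $\xi$ is real or $\EE\xi^2=0$, then $\psi$ is the Fourier transform of $\nu^{(\beta)}+\nu'$.

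\textup{(b)} For $0\le\theta\le2N^{\delta-1}$, the $l$-th difference of $n\mapsto|\phi_n(n\theta)|^2$ at $n=N$ is $O(N^{-l+C\delta l})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extra} we may replace $\phi_n$ by $\phi_{n,0}$, and so assume that the entries are bounded. Talagrand's inequality and \eqref{eq:rigid} then give $|m_j(n)|\le\EE\|H_n\|^j\le C^j$ for $j\le n$. Let $m:=\lceil N^{2\delta}\rceil$. For $t\le4N^\delta$ and all $n\ge m$, we have
\[
\phi_n(t)=Q_t(n^{-1/2})+O(\ee^{-m}),\qquad Q_t(n^{-1/2}):=\sum_{j<m}\frac{(\ii t)^j}{j!}m_j(n).
\]
Part (b) follows from Lemma~\ref{lem:poly}(b) applied to $|Q_{n\theta}(n^{-1/2})|^2$.

The polynomial $Q_t$ is bounded at the points $n^{-1/2}$ with $n\ge m^3$. Lemma~\ref{lem:poly}(a) gives $Q_t'''=O(m^{11})$ on $[0,m^{-3/2}]$. The same argument applied to $m_j$ gives $|\nu_j|\le C^j$, so $\psi(t):=\sum_j(\ii t)^j\nu_j/j!$ is entire. By \eqref{eq:moments}, $Q_t'(0)=0$, while $Q_t(0)=\psc(t)$ and $\frac12Q_t''(0)=\psi(t)$ up to $O(\ee^{-m})$. Thus $\psi_N(t)=\psi(t)+O(m^{11}N^{-1/2})$, which gives (a).
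\end{proof}

\section{Fourier transform for Gaussian divisible matrices}\label{sec:divisible}

We now study $\phi_{n,s}$ at the remaining frequencies. Throughout this section, $k$ and $K$ are fixed, and
\[
N\le n\le2N,\qquad N^{-\eps}\le s\le kN^{-\eps},\qquad t=n\theta,\qquad u=s\theta.
\]
The numbers $b$ and $q$ are as in \eqref{eq:S}. The parameter $\theta$ lies in the \emph{edge range} or in the \emph{bulk range}:
\[
\text{(E)}\quad N^{\delta-1}\le\theta\le2N^{-\delta},\qquad\qquad\text{(B)}\quad N^{-\delta}\le\theta\le N^{\eps/2}.
\]
In both ranges, $t\ge N^\delta$, $u\le1$ and $nu=st$.

Let $\mu_s$ be the semi-circle law on $[-x_0,x_0]$, where $x_0:=2\sqrt{1-s}$, and put
\[
g(z):=\int\frac{\mu_s(\dd a)}{z-a}=\frac{z-\sqrt{z^2-x_0^2}}{2(1-s)},\qquad h(z):=z+sg(z).
\]
Then $z=1/g+(1-s)g$, $h=1/g+g$ and $(1-s)|g|^2\le1$. Let $\Omega_n$ be the event that $A_n/\sqrt{1-s}$ satisfies \eqref{eq:rigid}. On $\Omega_n$, the spectrum of $A_n$ lies in the $N^{-1/2}$-neighborhood of $[-x_0,x_0]$, and
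\begin{equation}\label{eq:Y}
Y_n(f):=\Tr f(A_n)-n\int f\,\dd\mu_s=O(N^\eps\sup|f'|),
\end{equation}
the supremum being taken over that real neighborhood. We apply Lemma~\ref{lem:formula} with $A=A_n$ and $v=s/n$.

Set $\chi_1:=\chi((N\theta)^{1/4}(b-u/2))$. On its support,
\begin{equation}\label{eq:b}
b\le4N^{-\delta/4}\ \text{ in (E)},\qquad b-u/2\le N^{-1/5}\ \text{ in (B)}.
\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
In each range there is a smooth even function $\chi_2$, independent of $n$ and $\theta$, such that, up to a negligible error,
\begin{equation}\label{eq:loc}
\phi_{n,s}(t)=-\frac1{2\pi st}\int\Pi(\dd w)\,\chi_1\int_\RR\chi_2(x)\,\EE[\mathbf 1_{\Omega_n}F(x)]\,\dd x.
\end{equation}
The function $\chi_2$ vanishes for $|x|\ge41$, has total variation at most $4$, and satisfies $\chi_2^{(j)}=O(s^{-2j})$. In \textup{(E)}, it vanishes for $|x|\le x_0+s^2/16$ and equals $1$ for $x_0+s^2/9\le|x|\le40$. In that range we also have, up to a negligible error,
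\begin{equation}\label{eq:locsc}
\psc(t)=-\frac1{2\pi st}\int_\RR\chi_2(x)\ee^{\ii th(x)}\,\dd x.
\end{equation}
\end{lemma}
\begin{proof}
Since $|T|\le1$, we may discard $\Omega_n^c$ and fix $A_n$ on $\Omega_n$. When $|P|\ge2(u+\sqrt q)$, we have
\begin{equation}\label{eq:logS}
\log S=\log\Bigl(1+\frac{\ii u}P\Bigr)-\frac12\log\Bigl(1-\frac q{P^2}\Bigr)=\frac{\ii u}P+O\Bigl(\frac{ub}{|P|^2}\Bigr).
\end{equation}
If $b\ge100$, we integrate on the circle $|x-\ii b|=b/2$. There $|F|\le\exp(-tb/2+Cst)$, so $\oint F=O(\ee^{-t})$.

If $b\le100$, we use the boundary of the rectangle $[-X,X]+\ii[0,200]$, with $40\le X\le41$. Within distance $1$ of the top and vertical sides, \eqref{eq:logS} gives $\log F=\ii t(x+O(s))$. So the top side is negligible, and $|F|$ decreases upward along the vertical sides. On the bottom side, \eqref{eq:modulus} gives
\[
|F|\le\exp(-cnb^2q)\le\exp\bigl(-cst(b-u/2)^3\bigr).
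\]
This is negligible when $b-u/2\ge t^{-1/4}$, so we may insert $\chi_1$. We then average over $X$ with a smooth density supported in $[40,41]$. On the vertical sides, $|F|\le1$ and $F=F'/(\log F)'$ with $(\log F)'=\ii t(1+O(s))$. By Cauchy's estimates, each integration by parts in $X$ gains a factor $O(1/t)$. These sides are therefore negligible, which proves \eqref{eq:loc} in (B).

In (E), we also push the segment $[-x_1,x_1]$ down to the depth $s^3$, where $x_1-x_0\in[s^2/16,s^2/9]$. By \eqref{eq:Y}, \eqref{eq:b} and \eqref{eq:logS}, at distance at least $s^3/2$ from $[-x_0,x_0]$ we have
\[
\log F=\ii t\bigl(h(x)+O(N^{-\delta/5})\bigr).
\]
The formula for $g$ gives $h'(x_0+s^2y)=1-1/(2\sqrt y)+O(s)$, locally uniformly for $y\notin\RR_-$, and $h'$ is even. Hence $h'$ is bounded and $\re h'\le-1/3$ within distance $s^3$ of the two new vertical sides. It follows that $|F|$ decreases downward along them. We average smoothly over $x_1$. Each integration by parts in $x_1$ gains $O(1/(ts^3))$, so these sides are negligible.

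On the lowered segment,
\[
\im h(x-\ii s^3)=s^4\int\frac{\mu_s(\dd a)}{(x-a)^2+s^6}-s^3.
\]
This is non-increasing in $|x|$, because a convolution of symmetric unimodal densities is unimodal. It is at least $s^3/3$ at $x=x_1$. Thus $|F|\le\ee^{-ts^3/4}$ on the segment, and \eqref{eq:loc} follows.

Finally, near infinity, $x=h-sg$ and $g$ is the Stieltjes transform of $\msc$ at $h$. Hence $\oint\ee^{\ii th}\,\dd x=\ii st\oint g\,\ee^{\ii th}\,\dd h=-2\pi st\,\psc(t)$. The same contour and the same averaging give \eqref{eq:locsc}.
\end{proof}

Next we control the dependence on $n$ of the expectation in \eqref{eq:loc}.

\begin{lemma}\label{lem:R}
Let $N^{\delta/10}\le L\le N^{2\delta}$. Let $f_0,f_1$ be holomorphic in the complex $1/L$-neighborhood of $[-x_0,x_0]$, with $|f_0|\le L$, $|f_1|\le L^{-3}$, and $f_0$ real on the real axis. Put $f:=\ii f_0+f_1$ and $R_n:=\EE[\mathbf 1_{\Omega_n}\ee^{Y_n(f)}]$. Then $\Delta^jR_N=O(N^{-j+C\delta j})$ for every $j\ge0$.
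\end{lemma}
\begin{proof}
A real $C^2$ function $\varphi$ supported in $[-3,3]$ is a difference of two convex functions with Lipschitz constants $O(\|\varphi\|_{C^2})$. As in~\cite{GZ}, Talagrand's inequality applies to their traces. Together with \eqref{eq:Y}, it gives
\begin{equation}\label{eq:conc}
\PP\bigl(|Y_n(\varphi)|\ge(L+y)\|\varphi\|_{C^2}\bigr)\le C\ee^{-cy^2}.
\end{equation}
Let $I$ be the real $1/(4L)$-neighborhood of $[-x_0,x_0]$. Cutting $f$ off outside $I$ yields $\tilde f$ with $\|\tilde f\|_{C^2}\le CL^3$ and $\|\re\tilde f\|_{C^2}\le C/L$. Let $Y:=Y_n(\tilde f)$, $m:=\lceil L^8\rceil$ and $e_m(z):=\sum_{j<m}z^j/j!$. By \eqref{eq:conc}, $\EE\ee^{2\re Y}\le C$ and $\EE|Y|^{2m}\le(CL^7)^{2m}$. Since $|\ee^Y-e_m(Y)|\le(1+\ee^{\re Y})|Y|^m/m!$, the Cauchy--Schwarz inequality shows that $R_n$ is bounded and that $R_n-\EE e_m(Y)$ is negligible.

Truncating the Chebyshev series of $f$ on $I$ gives a polynomial $Q$ of degree at most $L^{10}$ with $\sup_I|f-Q|\le\ee^{-cL^9}$. If the spectrum of $A_n$ lies in $I$, then $|e_m(Y)-e_m(Y_n(Q))|\le\exp(Cm\log N-cL^9)$. The contrary event has probability at most $C\ee^{-cN/L^2}$, by Talagrand's inequality for $\|A_n\|$. On that event both terms are at most $\exp(CL^{18}\log N)$, because $\|A_n\|\le C\sqrt n$. Hence $R_n-\EE e_m(Y_n(Q))$ is negligible for $N\le n\le2N$. The last expectation is a linear combination of powers $n^{i/2}$ with $|i|\le CL^{18}$, so Lemma~\ref{lem:poly}(b) applies.
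\end{proof}

The function $\phi_{n,s}(n\theta)$ oscillates with $n$. The next lemma shows that its square mean does not.

\begin{lemma}[Slow variation]\label{lem:slow}
Let $\chi_0$ be a smooth function supported in \textup{(E)} or in \textup{(B)}, with $(\theta\partial_\theta)^j\chi_0=O(1)$ for each $j$, and let
\[
I_n:=\int_0^\infty\chi_0(\theta)\,|\phi_{n,s}(n\theta)|^2\,\frac{\dd\theta}\theta.
\]
Then $\Delta^lI_N=O(N^{-l+C\delta(l+1)})$ for every $l$. In \textup{(B)}, we also have $I_N=O(N^{-3+C\delta})$.
\end{lemma}
\begin{proof}
\emph{Step 1: an oscillatory integral.} Let $f(a):=\log S(x-a)$ and $P:=x-a-\ii b$. In (E) we use the branch \eqref{eq:logS}. In (B) we use $\log(P+\ii u)-\log P-\frac12\log(1-q/P^2)$, with principal logarithms. Then $\EE[\mathbf 1_{\Omega_n}F(x)]=\ee^{\ii n\Xi}R_n$, where $R_n(x,u,b):=\EE[\mathbf 1_{\Omega_n}\ee^{Y_n(f)}]$ and
\[
\Xi(x,u,b):=\frac{ux}s-\ii\int f\,\dd\mu_s.
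\]
By Lemma~\ref{lem:loc}, up to a negligible error,
\[
I_n=\int\mathsf a_n\,\ee^{\ii n\Psi}\,\dd\mathsf m,\qquad\dd\mathsf m:=\frac{\dd u}u\,\dd x\,\dd x'\,\Pi(\dd w)\,\Pi(\dd w'),
\]
where $\Psi:=\Xi(x,u,b)-\overline{\Xi(x',u,b')}$, and $\mathsf a_n$ is $(2\pi nu)^{-2}R_n(x,u,b)\overline{R_n(x',u,b')}$ times the cutoffs. The phase $\Psi$ does not depend on $n$, and $\im\Psi\ge0$ by \eqref{eq:modulus}. The domain has mass $O(\log N)$. In (E) it has four components, according to the signs of $x$ and $x'$, which we treat separately.

In the coordinates $(u,x,x',w,w')$, consider the vector fields
\begin{equation}\label{eq:fields}
u\partial_u,\qquad\partial_x+\partial_{x'},\qquad(w-1)\partial_w,\qquad(w'-1)\partial_{w'}.
\end{equation}
The last two are omitted if $\beta=2$. Call a function \emph{tame} if applying any $j\ge0$ of these fields to it gives $O(N^{C\delta(j+1)})$. Sums and products of tame functions are tame. We call a tame function of modulus at least $N^{-C\delta}$ a \emph{unit}; its inverse is tame.

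The cutoffs, $1/w$ and $1/s$ are tame. By Cauchy's estimates, so is any function of $(x,u,b)$ that is holomorphic and $O(N^{C\delta})$ in polydiscs of radius $N^{-10\delta}$ around the points of the domain. In these polydiscs, for $a\in[-x_0,x_0]$, the moduli of $P$, $P+\ii u$ and $\sqrt{P^2-q}$ are at least $cs^2$ in (E), and at least $c|u|$ in (B). In particular $\Xi/u$ is tame. In (E) we use here that $f$ vanishes at $u=0$.

Lemma~\ref{lem:R} applies throughout these polydiscs. In (E), take $L=N^{\delta/10}$ and $f_0=0$, since $f=O(|u|s^{-2})$. In (B), take $L=N^{2\delta}$, and let $\ii f_0$ be the function $f$ for $b=u/2$ and for $(x,u)$ at the center of the polydisc; then $f_1=O(N^{-8\delta})$ by \eqref{eq:b}. Consequently,
\begin{equation}\label{eq:amp}
N^{j-C\delta j}\Delta^j\mathsf a_N\ \text{ is tame for every }j.
\end{equation}

\emph{Step 2: the phase is a combination of its derivatives.} Let $\cI$ be the set of functions $V\Psi$, where $V$ is a combination of the fields \eqref{eq:fields} with tame coefficients. It is stable under sums and under multiplication by tame functions. We claim that $\Psi\in\cI$, and that $x-x'\in\cI$ in (B).

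Let $\Xi_0(x,u):=\Xi(x,u,u/2)$, which is real, and $\Psi_0:=\Xi_0(x,u)-\Xi_0(x',u)$. If $\beta=2$, then $\Psi=\Psi_0$. If $\beta=1$, then \eqref{eq:db} gives
\[
\partial_b\Xi=ub\,\Gamma,\qquad\Gamma(x,u,b):=2\int\frac{\mu_s(\dd a)}{(P+\ii u)(P^2-q)}.
\]
The function $\Gamma$ is a unit. In (E), the integrand is $(x-a)^{-3}(1+o(1))$ and $x-a$ has a constant sign. In (B), we have $\im\Gamma=u\int|P|^{-4}\dd\mu_s\ge cu$ at $b=u/2$, and $b-u/2\le N^{-1/5}$. Put $\varpi:=ub(b-u/2)=u^3w(w-1)/4$. Since $(w-1)\partial_w\Psi=\varpi\Gamma$, we get $\varpi\in\cI$. Furthermore,
\[
\Xi-\Xi_0=\varpi\int_0^1\Bigl(y+\frac{1-y}w\Bigr)\Gamma\bigl(x,u,yb+(1-y)\tfrac u2\bigr)\,\dd y
\]
is a tame multiple of $\varpi$, and so are its images under $u\partial_u$ and $\partial_x$. The same holds for the primed variables. For both values of $\beta$, we conclude that $\cI$ contains $\Psi-\Psi_0$, $u\partial_u\Psi_0$ and $(\partial_x+\partial_{x'})\Psi_0$.

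Let $z:=x+\ii u/2$ and $z':=x'+\ii u/2$. We have $s\,\partial_u\Xi_0=\re h(z)$ and $s\,\partial_x\Xi_0=2\im h(z)$. Therefore
\begin{equation}\label{eq:ideal}
u\re\bigl(h(z)-h(z')\bigr)\in\cI,\qquad\im\bigl(h(z)-h(z')\bigr)\in\cI.
\end{equation}
It remains to show that $\Psi_0\in\cI$. There are three cases.
\begin{itemize}
\item In (E) with $xx'<0$, we have $|\re(h(z)-h(z'))|\ge|x-x'|\ge1$. So $u\in\cI$, and $\Psi_0/u$ is tame.
\item In (E) with $xx'>0$, write $\im h(z)=\frac u2(1-s\int|z-a|^{-2}\mu_s(\dd a))$. Between $x$ and $x'$, the derivative of the integral in $x$ has a constant sign and modulus at least $c$. So $\im(h(z)-h(z'))$ is $u(x-x')$ times a unit. Hence $u(x-x')\in\cI$, and $\Psi_0$ is a tame multiple of $u(x-x')$.
\item In (B), $u$ is a unit, so $h(z)-h(z')\in\cI$ by \eqref{eq:ideal}. The tame function
\[
\frac{h(z)-h(z')}{x-x'}=\frac{1-g(z)g(z')}{1-(1-s)g(z)g(z')}
\]
is a unit. Indeed, the denominator has modulus at most $2$, and the numerator has modulus at least $|g(z)|\im(1/g(z)-g(z'))\ge cu$. Hence $x-x'\in\cI$, and $\Psi_0$ is a tame multiple of $x-x'$.
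\end{itemize}

\emph{Step 3: integration by parts.} The fields \eqref{eq:fields} have tame divergences with respect to $\mathsf m$, and produce no boundary terms at $w=1$ or $w'=1$. Write $\Psi=V\Psi$ and let $V^*$ be the transpose of $V$. For a tame amplitude $\mathsf a$ with the same support as the cutoffs, and for real $\nu\in[N,2N]$,
\[
(\nu\partial_\nu)^j\int\mathsf a\,\ee^{\ii\nu\Psi}\,\dd\mathsf m=\int\bigl((V^*)^j\mathsf a\bigr)\,\ee^{\ii\nu\Psi}\,\dd\mathsf m=O(N^{C\delta(j+1)}).
\]
Together with \eqref{eq:amp} and the Leibniz rule for differences, this bounds $\Delta^lI_N$.

In (B), $N^2\mathsf a_N$ is tame, and $x-x'=V'\Psi$ for some $V'$. The fields \eqref{eq:fields} annihilate $x-x'$. At fixed $x-x'$, one integration by parts along $V'$ therefore gains a factor $N^{C\delta}/(N|x-x'|)$. Since $\int_{-82}^{82}\min(1,1/(N|y|))\,\dd y=O(N^{-1}\log N)$, we get $I_N=O(N^{-3+C\delta})$.
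\end{proof}

In the edge range we also need the leading term. It is described by
\[
\cA(\tau):=\frac{\ee^{\ii\pi/4}}{2\sqrt\pi\,\tau^{3/2}}\int\Bigl(1-\ee^{\ii\tau^3(w^2/4-1/3)}\Bigr)\Pi(\dd w),\qquad\tau>0.
\]
The identity $\int_1^\infty\ee^{\ii y^2w^2}w^{-2}\dd w=\ee^{\ii y^2}+2\ii y\int_y^\infty\ee^{\ii x^2}\dd x$ shows that $\cA$ is an entire function of $\tau^{3/2}$, and that
\begin{equation}\label{eq:A}
\cA(0)=\frac{2-\beta}4,\qquad|\cA(\tau)|\le C(1+\tau)^{-3/2},\qquad|\cA'(\tau)|\le C\sqrt\tau.
\end{equation}

\begin{lemma}[Edge profile]\label{lem:edge}
Uniformly for $n^\delta\le t\le2n^{1-\delta}$,
\[
\psi_n(t)=2\re\bigl(\ee^{2\ii t}\cA(tn^{-2/3})\bigr)+O(n^{-\delta/7}).
\]
\end{lemma}
\begin{proof}
Take $N=n$. By Lemma~\ref{lem:extra} and $\sum c_j=1$, it suffices to treat $n(\phi_{n,s}-\psc)$ in (E).

On the positive part of the support of $\chi_2$, we have $h''\ge cs$, and the first three derivatives of $h$ are $O(N^{C\eps})$. The critical point is $x_*=2-s$, where $g=1$, $h=2$, $h''=2/s^2$ and $\chi_2=1$. By van der Corput's lemma, the integral of $\chi_2\ee^{\ii th}$ over an interval of $\RR_+$ at distance $y$ from $x_*$ is $O(\min(1,1/(sty)))$. Integration by parts then gives, for any $C^1$ function $\varphi$,
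\begin{equation}\label{eq:stat}
\int_0^\infty\chi_2\ee^{\ii th}\varphi\,\dd x=\varphi(x_*)\int_0^\infty\chi_2\ee^{\ii th}\,\dd x+O\bigl(N^{C\eps}t^{-1}\sup|\varphi'|\bigr).
\end{equation}
After the substitution $h=2+y^2$, the same argument and the Fresnel integral give
\begin{equation}\label{eq:J}
\mathcal J:=-\frac1{2\pi st}\int_0^\infty\chi_2\ee^{\ii th}\,\dd x=-\frac{\ee^{2\ii t+\ii\pi/4}}{2\sqrt\pi\,t^{3/2}}\bigl(1+O(N^{C\eps}t^{-1/2})\bigr).
\end{equation}

Integrate \eqref{eq:db} from $b=u/2$, where $\log S(p)=2\ii\arctan(u/2p)$. For $|p|\ge10b$, this gives
\[
\log S(p)=\frac{\ii u}p+\frac{\ii u(b^2-u^2/3)}{p^3}+O\Bigl(\frac{ub^3}{|p|^4}\Bigr).
\]
Let $\varphi:=F\ee^{-\ii th}$. By \eqref{eq:Y}, on $\Omega_n$ and within distance $s^2/100$ of the support of $\chi_2$,
\[
\log\varphi(x)=\tfrac{\ii t}2(b^2-u^2/3)\,h''(x)+O\bigl(N^{C\eps}(tb^3+u)\bigr).
\]
At $x_*$ the main term is $\ii\omega$, where $\omega:=\tau^3(w^2/4-1/3)$ and $\tau:=tn^{-2/3}$. On the real axis $|\varphi|\le1$, by \eqref{eq:modulus}, so Cauchy's estimate for $\log\varphi$ gives $\varphi'=O(N^{C\eps}(tb^2+u))$. By \eqref{eq:stat},
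\[
-\frac1{2\pi st}\int_0^\infty\chi_2F\,\dd x=\mathcal J\ee^{\ii\omega}+O\Bigl(N^{C\eps}\bigl[t^{-3/2}(\min(1,tb^3)+u)+t^{-1}b^2\bigr]\Bigr).
\]
The negative half-line gives the conjugate main term, with the same error.

We now integrate against $\chi_1\Pi$. From $\Pi(b>y)\le u/y$ and \eqref{eq:b}, we obtain
\[
\int\min(1,tb^3)\,\dd\Pi\le Cut^{1/3},\qquad\int\chi_1b^2\,\dd\Pi\le CuN^{-\delta/4},\qquad\int(1-\chi_1)\,\dd\Pi\le ut^{1/4}.
\]
Since $u\le t/n$, Lemma~\ref{lem:loc} yields
\[
n(\phi_{n,s}-\psc)(t)=2n\re\Bigl(\mathcal J\int(\ee^{\ii\omega}-1)\,\dd\Pi\Bigr)+O(N^{C\eps-\delta/6}).
\]
It remains to use \eqref{eq:J}, the boundedness of $\cA$, and $\eps=\delta^2$.
\end{proof}

\section{Logarithmic energy of Wigner matrices}\label{sec:main}

We now establish the two estimates announced in the introduction, and deduce Theorem~\ref{th:main}.

\begin{lemma}\label{lem:diff}
For every $l\ge1$, we have $\Delta^lE_n=O(n^{1-l})$.
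\end{lemma}
\begin{proof}
By \eqref{eq:F1},
\[
E_n=\frac12+\frac{\sigma^2-1}{2n}+\log n+\int_0^\infty\bigl(|\phi_n(n\theta)|^2-\ee^{-\theta}\bigr)\frac{\dd\theta}\theta.
\]
So it suffices to bound $\int_0^\infty\Delta^l|\phi_n(n\theta)|^2\,\dd\theta/\theta$ at $n=N$. Take $k,K,\eta$ from Lemma~\ref{lem:extra} with $D=l+3$, and insert the partition of unity
\begin{equation}\label{eq:partition}
\chi(N^{1-\delta}\theta),\quad\chi(N^\delta\theta)-\chi(N^{1-\delta}\theta),\quad\chi(N^{-\eta/2}\theta)-\chi(N^\delta\theta),\quad1-\chi(N^{-\eta/2}\theta).
\end{equation}
For the first piece, use $|\phi_n(t)|^2=1+O(t^2)$ when $\theta\le N^{-D}$, and Lemma~\ref{lem:low}(b) otherwise. For the second and third, use Lemmas~\ref{lem:extra} and~\ref{lem:slow}. The fourth is negligible by Lemma~\ref{lem:high}. The total is $O(N^{-l+C\delta(l+1)})$, and we choose $\delta$ so that $C\delta(l+1)\le1$.
\end{proof}

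\begin{lemma}\label{lem:leading}
There is an absolute constant $c_0>0$ such that
\[
n^2\Bigl(E_n-\frac34\Bigr)=\frac{2-\beta}{12}\log n+\kappa+O(n^{-2c_0}),
\]
where $\kappa$ has the properties stated in Theorem~\ref{th:main}.
\end{lemma}
\begin{proof}
Here $\delta$ is a small absolute constant. We estimate the two terms of \eqref{eq:F2}.

\emph{Step 1: the quadratic term.} Lemmas~\ref{lem:high}, \ref{lem:extra} and~\ref{lem:slow}, applied to the last two pieces of \eqref{eq:partition}, together with the decay of $\psc$, give
\begin{equation}\label{eq:tail}
\int_{2n^{1-\delta}}^\infty|\psi_n|^2\,\frac{\dd t}t=O(n^{-1/2}).
\end{equation}
Lemmas~\ref{lem:low}(a) and~\ref{lem:edge} both apply on $[n^\delta,2n^\delta]$. Comparing them shows that $\psi(t)=2\cA(0)\cos2t+O(t^{-1/7})$ as $t\to\infty$. Hence the limit
\[
\Lambda(\psi):=\lim_{X\to\infty}\Bigl(\int_0^X|\psi|^2\,\frac{\dd t}t-2\cA(0)^2\log X\Bigr)
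\]
exists and is reached at the rate $X^{-1/7}$. Using $\psi_n(t)=O(nt^2)$ for $t\le1/n$, and Lemma~\ref{lem:low}(a) for larger $t$, we get
\[
\int_0^{n^\delta}|\psi_n|^2\,\frac{\dd t}t=2\cA(0)^2\log n^\delta+\Lambda(\psi)+O(n^{-\delta/7}).
\]
On $[n^\delta,2n^{1-\delta}]$, Lemma~\ref{lem:edge} gives $|\psi_n|^2=2|\cA|^2+2\re(\ee^{4\ii t}\cA^2)+O(n^{-\delta/7})$, where $\cA$ is evaluated at $tn^{-2/3}$. By \eqref{eq:A} and an integration by parts, the oscillating term contributes $O(n^{-\delta})$. Using \eqref{eq:A} again,
\[
\int_{n^\delta}^{2n^{1-\delta}}|\psi_n|^2\,\frac{\dd t}t=2\cA(0)^2\log n^{2/3-\delta}+C_\beta+O(n^{-\delta/8}),
\]
where $C_\beta$ depends only on $\beta$. The two logarithms add up to $\frac43\cA(0)^2\log n=\frac{2-\beta}{12}\log n$.

\emph{Step 2: the linear term.} Let $z_n:=n^2\int_2^\infty\zeta\,\dd\bar\mu_n$. For $n^{\delta/200}\le\ell\le n^{\delta/100}$, put $\zeta_\ell(y):=\frac43y_+^{3/2}\chi(y/\ell)$ and $\hat\zeta_\ell(\tau):=\int\zeta_\ell(y)\ee^{-\ii\tau y}\,\dd y$. Then $|\hat\zeta_\ell|+|\hat\zeta_\ell'|\le C\ell^4(1+\tau)^{-2}$ for $\tau\ge0$.

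By \eqref{eq:rigid} and the Cauchy--Schwarz inequality, the region $x\ge2+\ell n^{-2/3}$ contributes negligibly to $z_n$. Also, $\zeta(2+y)=\frac43y^{3/2}(1+O(y))$. So, up to a factor $1+O(n^{-1/2})$ and a negligible error, $z_n$ equals
\[
n\int\zeta_\ell\bigl(n^{2/3}(x-2)\bigr)(\bar\mu_n-\msc)(\dd x)=\frac1\pi\re\int_0^\infty\hat\zeta_\ell(\tau)\,\ee^{-2\ii t}\psi_n(t)\,\dd\tau,\qquad t=n^{2/3}\tau.
\]
The range $t\le n^\delta$ contributes $O(\ell^4n^{\delta-2/3})$, since $\psi_n$ is bounded there. The range $t\ge2n^{1-\delta}$ contributes $O(\ell^4n^{-1/4})$, by \eqref{eq:tail}. In between we insert Lemma~\ref{lem:edge}. The term containing $\ee^{-4\ii t}\bar\cA$ is $O(\ell^4n^{-2/3})$, by an integration by parts. Thus
\[
z_n=\frac1\pi\re\int_0^\infty\hat\zeta_\ell\,\cA\,\dd\tau+O(n^{-\delta/10}).
\]
Using the same $\ell$ for $n$ and for $n'\in[n,2n]$ gives $z_n-z_{n'}=O(n^{-\delta/10})$. So $z_n$ converges at this rate, and the display shows that its limit depends only on $\beta$. The left edge is treated by considering $-M_n$.

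\emph{Step 3: the constant.} We have proved the expansion with $c_0=\delta/20$ and $\kappa=C'_\beta+\Lambda(\psi)$, where $C'_\beta$ depends only on $\beta$. For the GUE, \eqref{eq:nu} gives $\psi=0$, so $C'_2=1/24$ by \eqref{eq:GUE}. If $\beta=2$, then $\cA(0)=0$, so $\Lambda(\psi)\ge0$ and $\kappa\ge1/24$.

Suppose finally that \eqref{eq:nu} applies. On $[-2,2]$, the logarithmic potential of $T_j\mu_{\rm arc}$ is $T_j/j$. Since $\nu^{(\beta)}$ integrates $T_2$ and $T_4$ to zero, the mutual energy of $\nu^{(\beta)}$ and $\nu'$ vanishes. Therefore $\Lambda(\psi)$ is the sum of a constant depending only on $\beta$ and of $\En(\nu')=(\sigma^2-1)^2/4+(\EE|\xi|^4-2)^2/8$. This is \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:diff} and~\ref{lem:leading}, $r_n=O(n^{-2-2c_0})$ and $\Delta^mr_n=O(n^{1-m})$ for every $m$. Fix $l\ge1$, an integer $m\ge4l/c_0$, and put $p:=\lfloor n^{1-c_0/l}\rfloor$. Consider the Newton polynomial $Q(j):=\sum_{i<m}\binom ji\Delta^ir_n$. For integers $0\le j\le mp$,
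\[
Q(j)=r_{n+j}+O(p^mn^{1-m})=O(n^{-2-2c_0}).
\]
Since $Q$ has bounded degree, Lemma~\ref{lem:poly}(a) gives
\[
\Delta^lr_n=\Delta^lQ(0)=O(p^{-l}n^{-2-2c_0})=O(n^{-2-l-c_0}).
\]
For the signs, note that $(-1)^l\Delta^l(1/n)>0$, while
\[
(-1)^l\Delta^l(n^{-2})\sim(l+1)!\,n^{-2-l},\qquad(-1)^l\Delta^l(n^{-2}\log n)\sim(l+1)!\,n^{-2-l}\log n.
\]
If $\beta=1$, the logarithmic term dominates the last two terms of the expansion. If $\beta=2$, we use $\kappa\ge1/24$.
\end{proof}

\section{Logarithmic energy in small dimensions}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{th:near}]
For $0\le\alpha\le1/2$, the matrix satisfies (H1)--(H3) with $\beta=2$. We check that the bounds of Theorem~\ref{th:main} are uniform in $\alpha$.

The trace of $G_n$ is independent of its traceless part, so
\begin{equation}\label{eq:gauss}
|\phi_n(t)|\le\exp(-t^2/(4n^2)).
\end{equation}
This gives Lemma~\ref{lem:high} uniformly. The other constants in the proof depend only on bounds for the moments of the entries, on $\bar s$, and on bounds for the supports of $\xi',\xi'',d'$. Let $G^\flat$ and $\xi^\flat$ be independent, finitely supported variables with the same moments as $(G_n)_{12}$ and $(M_n)_{12}$ up to order $K$. We may take
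\[
\bar s=\tfrac14,\qquad\xi'=\sqrt{1-\alpha}\,G^\flat+\sqrt\alpha\,\xi^\flat,\qquad\xi''=\sqrt{\tfrac34-\alpha}\,G^\flat+\sqrt\alpha\,\xi^\flat,
\]
and define $d'$ in the same way as $\xi'$. All these bounds are then uniform.

Since $\kappa\ge1/24$, there is $n_0$ such that $\Delta E_n<0<\Delta^2E_n$ for all $n\ge n_0$ and all $\alpha\le1/2$. For fixed $n$, the energy $E_n$ is continuous in $\alpha$, by \eqref{eq:F1}, \eqref{eq:gauss} and dominated convergence. The finitely many strict inequalities with $n<n_0$ hold at $\alpha=0$ by~\cite[Theorem~1.1]{CDY}, and hence for small $\alpha$.
\end{proof}

The last proof regularizes an atom of the mean spectral distribution, as does the non-Hermitian counterexample of~\cite{Ass}. Here the atom comes from parity.

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
Let $X,X',X''$ be independent real standard Gaussian variables. For $0\le\alpha\le1/2$, set
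\[
\xi=\ii\sqrt{1-\alpha}\,X+\sqrt\alpha\,X',\qquad d=\sqrt{1-\alpha}+\sqrt\alpha\,X''.
\]
Then $\bar\mu_n$ has unit second moment, and (H1)--(H3) hold when $\alpha>0$. By translation invariance, $E_n=\frac12+\En(\EE\mu_{H^\alpha})$, where $H^\alpha:=H_n-\EE H_n$.

The matrix $H^0$ is antisymmetric, so it is singular when $n$ is odd. Then $\EE\mu_{H^0}$ has an atom, and $E_n\to\infty$ as $\alpha\to0$, by lower semicontinuity of $\En_1^{(2)}$.

Let $n$ be even. Write $H^\alpha=\rho\widetilde H$, where $\rho$ is the Euclidean norm of the underlying standard Gaussian vector of $\RR^{n^2}$. The variable $\rho$ has a bounded density and is independent of the bounded matrix $\widetilde H$. Averaging first over $\rho$, we get, uniformly in $y\in\RR$,
\[
\EE\sum_j\log^+\frac1{|\lambda_j(H^\alpha)-y|}\le C_n+\EE\sum_j\log^+\frac1{|\lambda_j(\widetilde H)|}\le C'_n-\EE\log|\det H^\alpha|.
\]
Now $Q:=\det H^\alpha$ is a real polynomial of degree $n$ in standard Gaussian variables. It is nonzero for every $\alpha\in[0,1/2]$, so its $L^2$ norm is bounded below. The Carbery--Wright inequality~\cite{CW}, $\PP(|Q|\le x\|Q\|_2)\le Cnx^{1/n}$, shows that $\EE\log|Q|$ is bounded below. Hence $E_n$ is bounded for $\alpha\in[0,1/2]$.

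For $\alpha>0$ small enough, we therefore have $E_{n+1}>E_n$ for all even $n\le N$. The case $\alpha=0$ is the example mentioned after Theorem~\ref{th:threshold}.
\end{proof}

\end{document}
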